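\documentclass[12pt]{extarticle}
\usepackage{amsmath, amsthm, amssymb, hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\DeclareMathOperator{\trop}{trop}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\MLdegree}{MLdegree}

\title{\bf Tropical Critical Points from Trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
\noindent For data with generic valuations, the tropical critical points of a
linear model are the intersection points of two Bergman fans, and their number is
the maximum likelihood degree. This theorem is due to Agostini, Brysiewicz,
Fevola, K\"uhne, Sturmfels and Telen. We give a short proof that needs no tropical
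intersection theory. Each intersection point determines a tree, and the likelihood
equations are triangular along that tree to leading order. The same trees give a
formula for all the intersection points, valid for arbitrary matroids.
\end{abstract}

\section{Introduction} \label{section1}

A {\em linear model} is an affine subspace $X$ of $\RR^{n+1}$ whose coordinates
$p_0,\ldots,p_n$ are read as the probabilities of $n+1$ states. Given data
$u=(u_0,\ldots,u_n)$, one looks for the critical points on $X$ of the
{\em log-likelihood function} $\mathcal{L}_u=\sum_i u_i\log(p_i)$. The number of
complex critical points for general $u$ is the {\em maximum likelihood degree},
written $\MLdegree(X)$; see \cite{CHKS, HS}. It was determined by Varchenko
\cite{Var} and by Orlik and Terao \cite{OT}. The scattering equations of particle
physics are an instance of this problem \cite{ST}.

Agostini, Brysiewicz, Fevola, K\"uhne, Sturmfels and Telen \cite{LD} let the data
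depend on a small parameter $t$. They ask how the orders in $t$ of the critical
points depend on the vector $w$ of orders of $u$. Their main result
\cite[Theorem 7.1]{LD} answers this for generic $w$: there are $\MLdegree(X)$
distinct vectors of orders, and these form the set
$\trop(X)\cap(w-\trop(X^\perp))$. The question has since been studied for toric
models \cite{BDH} and for squared linear models \cite{FSW}.

The proof in \cite{LD} writes the critical points as the intersection of a linear
space with a reciprocal linear space. It then invokes the theorem that a generic
intersection tropicalizes to the stable intersection, with multiplicities
\cite[\S 3.6]{MS}. Finally, it computes the multiplicities as determinants attached
to pairs of flags of flats \cite[Lemma 7.4]{LD}. Ardila-Mantilla, Eur and
Penaguiao \cite{AEP} showed that the two fans meet in $\beta(M)$ points even when
the underlying matroid $M$ is not realizable. Here $\beta$ is Crapo's beta
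invariant. One of their proofs uses the invariance of tropical intersection numbers
to reduce to rapidly increasing $w$, and the other uses tautological classes of
matroids. Clarke et al.~\cite{CDG} placed this count in a theory of Hadamard
products, again based on stable intersections.

This article proves the theorem by solving the likelihood equations directly. We
need neither the fan structure of tropical linear spaces, nor intersection
multiplicities, nor a tropical lifting theorem, nor the value of the ML degree.
Two steps take their place. A count of vertices shows that a certain graph is a
tree, and the critical point is then found along that tree, one coefficient at a
time. The genericity condition on $w$ is explicit, and no condition is imposed on
the coefficients of $u$.

Several ingredients come from earlier work. The graph was introduced by Ardila and
Escobar \cite{AE}. It was applied to our intersection in \cite[\S 2.2]{AEP}, which
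is the closest precursor of this article. That paper observes that genericity
excludes cycles and that trees have multiplicity one. Complementary bases at an
intersection point appear in \cite[Lemma 7.4]{LD}, and they are read off from the
tree in \cite[\S 3]{AEP} for rapidly increasing $w$. Lifting solutions from a
binomial initial system is the idea behind the polyhedral homotopies of Huber and
Sturmfels \cite{HuS}. Our contribution is to obtain the bases straight from the
circuit definition of the fans, and to use them as coordinates in which the initial
system is triangular.

The article is organized as follows. Section \ref{section2} fixes notation and
states the result (Theorem \ref{thm:main}). Section \ref{section3} contains its
entire proof. Section \ref{section4} is a supplement. There we list the
intersection points for any matroid and any generic $w$ (Theorem
\ref{thm:formula}). This extends the formula in \cite{AEP} beyond rapidly
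increasing vectors, and it proves the count $\beta(M)$ without intersection theory.

\section{Linear models and Bergman fans} \label{section2}

Set $E=\{0,1,\ldots,n\}$. We allow $X$ to be any $d$-dimensional affine subspace of
$\CC^{n+1}$ that is not contained in a coordinate hyperplane. The models in
\cite[\S 7]{LD} are real and lie in $\{p_0+\cdots+p_n=1\}$. Let $X^\perp$ be the
space of vectors whose dot product with every direction in $X$ is zero. Its
dimension is $n-d+1$.

We work over the field $K=\CC\{\!\{t\}\!\}$ of Puiseux series, with valuation
$\val$ and valuation ring $\mathcal{O}=\bigcup_m\CC[[t^{1/m}]]$, and we extend
scalars in $X$ and $X^\perp$ to $K$. Fix $u\in(K^*)^{n+1}$ and put $w=\val(u)$. The
gradient of $\mathcal{L}_u$ has coordinates $y_i=u_i/p_i$. Hence the critical
points $p$ are given by the {\em likelihood equations}
\begin{equation} \label{eq:likelihood}
p\in X,\qquad y\in X^\perp,\qquad p_i\,y_i\,=\,u_i\quad\text{for all } i\in E.
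\end{equation}
The vectors $\val(p)$ are the {\em tropical critical points}.

Let $M$ be the matroid on $E\cup\{\infty\}$ that records the linear dependencies
among the functions $p_0,\ldots,p_n$ and $p_\infty=1$ on $X$. Let $N$ be the
matroid on $E$ of the functions $y_0,\ldots,y_n$ on $X^\perp$. Their ranks are
$d+1$ and $n-d+1$. The {\em Bergman fan} of a matroid is the set of real vectors,
indexed by its ground set, whose minimum over each circuit occurs at least twice.
We write $\trop(X^\perp)$ for the Bergman fan of $N$. We write $\trop(X)$ for the
set of $q\in\RR^{n+1}$ that lie in the Bergman fan of $M$ when extended by
$q_\infty=0$. Our object of study is
\begin{equation} \label{eq:T}
T(w)\,\,=\,\,\trop(X)\,\cap\,\bigl(w-\trop(X^\perp)\bigr).
\end{equation}
We call $w$ {\em generic} if, for all $k\geq1$ and all distinct
$i_1,\ldots,i_{2k}\in E$,
\begin{equation} \label{eq:generic}
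w_{i_1}-w_{i_2}+w_{i_3}-\,\cdots\,-w_{i_{2k}}\,\neq\,0 .
\end{equation}
This excludes finitely many hyperplanes, which do not depend on $X$. The following
is \cite[Theorem 7.1]{LD}, with the genericity hypothesis made explicit.

\begin{theorem} \label{thm:main}
Let $u\in(K^*)^{n+1}$ be any data vector whose valuation $w$ is generic. Then
$p\mapsto\val(p)$ is a bijection from the set of critical points of
$\mathcal{L}_u$ on $X$ onto $T(w)$. Both sets have exactly $\MLdegree(X)$ elements.
\end{theorem}

\begin{example}[$n=4$, $d=2$] \label{ex:five}
Up to scaling of coordinates, the model for the scattering of five particles is the
plane $X$ defined by
$$ p_0=1-p_1-p_2,\qquad p_3=1-p_2,\qquad p_4=p_1+p_2 . $$
The space $X^\perp$ is given by $y_1=y_0-y_4$ and $y_2=y_0+y_3-y_4$. The ML degree
is $2$. For the generic vector $w=(1,2,4,8,16)$, the tropical critical points are
$(0,1,3,0,1)$ and $(0,0,0,6,15)$. We shall lift the first one in Example
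\ref{ex:lift}, and derive both in Example \ref{ex:list}.
\end{example}

\section{Trees and triangular systems} \label{section3}

We now prove Theorem \ref{thm:main}. The two lemmas below use only that $M$ and $N$
are matroids of ranks $d+1$ and $n-d+1$. Recall that, for a basis $S$ and an
element $i\notin S$, the {\em fundamental circuit} of $i$ is the unique circuit in
$S\cup\{i\}$.

\begin{lemma} \label{lem:distinct}
Let $x$ lie in the Bergman fan of a matroid, and let $S$ be a set on which the
coordinates of $x$ are distinct. Then $S$ is independent. If $S$ is a basis and
$i\notin S$, then the minimum of $x$ over the fundamental circuit of $i$ occurs at
$i$ and at exactly one element of $S$.
\end{lemma}

\begin{proof}
The minimum over any circuit occurs at least twice, but at most once in $S$.
\end{proof}

Fix $q\in T(w)$ and set $r=w-q$. Following \cite{AE, AEP}, we form a bipartite
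graph $\Gamma(q)$. Its left vertices are the distinct numbers among
$q_0,\ldots,q_n,q_\infty$. Its right vertices are the distinct numbers among
$r_0,\ldots,r_n$. For each $i\in E$ there is an edge $i$ from the left vertex $q_i$
to the right vertex $r_i$. The {\em root} is the left vertex $q_\infty=0$.

A {\em splitting} is a partition $E=B\sqcup C$ such that $B\cup\{\infty\}$ is a
basis of $M$ and $C$ is a basis of $N$. Each $i\in E$ then has a fundamental
circuit, in $M$ if $i\in C$ and in $N$ if $i\in B$. We write $D(i)$ for that
circuit with $i$ removed.

\begin{lemma} \label{lem:tree}
If $w$ is generic then $\Gamma(q)$ is a tree. Label the root by $\infty$, and label
every other vertex by the first edge on its path to the root. Let $h_i$ be the
number at vertex $i$, and let $\pi(i)$ be the parent of $i$. Then the left labels
$B\cup\{\infty\}$ and the right labels $C$ give a splitting. For each $i\in E$, we
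have
\begin{equation} \label{eq:parent}
h_i+h_{\pi(i)}\,=\,w_i ,
\end{equation}
and the minimum of $h$ over $D(i)$ occurs at $\pi(i)$ and nowhere else.
\end{lemma}

\begin{proof}
The numbers at the two ends of edge $i$ add up to $w_i$. A cycle has even length,
so the alternating sum of $w$ along it would vanish. By (\ref{eq:generic}), the
graph is a forest. It has $n+1$ edges, and hence at least $n+2$ vertices, with
equality only for a tree. By Lemma \ref{lem:distinct}, it has at most $d+1$ left
vertices and at most $n-d+1$ right vertices. Thus it is a tree, and both bounds are
attained.

The labeling is therefore a bijection from the vertices to $E\cup\{\infty\}$. Edge
$i$ joins the vertices $i$ and $\pi(i)$, which gives (\ref{eq:parent}). It also
shows that $h=q$ on $B\cup\{\infty\}$ and $h=r$ on $C$. The numbers on each side
are distinct, so these two sets are independent by Lemma \ref{lem:distinct}. Their
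sizes make them bases. For $i\in C$, the same lemma says that $h$ has a unique
minimizer on $D(i)$, namely the left vertex with number $q_i$. That vertex is
$\pi(i)$. For $i\in B$, we argue in the same way with $r$ and $N$.
\end{proof}

We also need the simplest form of Hensel's Lemma. Consider a square system of
polynomial equations over $\CC[[s]]$, and a solution of its specialization at $s=0$
where the Jacobian matrix $J$ is invertible. Then exactly one solution in power
series has these constant terms. Indeed, for $k\geq1$, comparing coefficients of
$s^k$ gives a linear system with matrix $J$ for the $k$-th coefficients of the
unknowns, whose right-hand side involves only earlier coefficients.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $(p,y)$ solve (\ref{eq:likelihood}). Each circuit of $M$ or $N$ gives a linear
relation, with coefficients in $\CC^*$, among the corresponding $p_i$ or $y_i$. In
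a vanishing sum the smallest valuation occurs at least twice. Since
$\val(p)+\val(y)=w$, we conclude that $\val(p)\in T(w)$.

Next we fix $q\in T(w)$ and show that exactly one critical point has valuation $q$.
Take $B,C,h,\pi$ from Lemma \ref{lem:tree}. Put $z_i=p_i$ for
$i\in B\cup\{\infty\}$ and $z_i=y_i$ for $i\in C$. As both sets are bases,
$z_0,\ldots,z_n$ are coordinates on $X\times X^\perp$. One factor of $p_iy_i$ is
$z_i$, and the other is a linear form $\sum_{k\in D(i)}c_{ik}z_k$ with
$c_{ik}\in\CC^*$. By (\ref{eq:parent}) and $h_\infty=0$, each $h_i$ is an integer
combination of $w_0,\ldots,w_n$. We may thus substitute $z_i=t^{h_i}a_i$, where
$a_\infty=1$. After division by $t^{w_i}$, the equations (\ref{eq:likelihood})
become
\begin{equation} \label{eq:scaled}
a_i\cdot\Bigl(\,c_{i\pi(i)}\,a_{\pi(i)}\,+\!\!\sum_{k\in D(i)\setminus\{\pi(i)\}}
\!\! c_{ik}\,t^{\,h_k-h_{\pi(i)}}\,a_k\Bigr)\,\,=\,\,t^{-w_i}u_i
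\qquad\text{for } i\in E.
\end{equation}
All exponents of $t$ in the sum are positive, by Lemma \ref{lem:tree}. A critical
point has valuation $q$ if and only if all $a_i$ have valuation zero. This holds
for every solution of (\ref{eq:scaled}) in $\mathcal{O}^{n+1}$, because both
factors on the left then lie in $\mathcal{O}$ and their product is a unit. So we
must show that (\ref{eq:scaled}) has exactly one solution in $\mathcal{O}^{n+1}$.

Choose $m$ such that all $u_i$ are Laurent series in $s=t^{1/m}$. Then
(\ref{eq:scaled}) has coefficients in $\CC[[s]]$. Writing $\bar u_i\in\CC^*$ for
the leading coefficient of $u_i$, its specialization at $s=0$ is
\begin{equation} \label{eq:initial}
c_{i\pi(i)}\,a_i\,a_{\pi(i)}\,=\,\bar u_i\qquad\text{for } i\in E.
\end{equation}
Starting from $a_\infty=1$ and moving away from the root, we see that
(\ref{eq:initial}) has a unique solution, and its coordinates are nonzero. If
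parents are listed before their children, then the Jacobian matrix is triangular,
with nonzero diagonal entries $c_{i\pi(i)}a_{\pi(i)}$. By Hensel's Lemma,
(\ref{eq:scaled}) has exactly one solution in $\CC[[s]]^{n+1}$. The same is true
for every multiple of $m$, so this is the only solution in $\mathcal{O}^{n+1}$.
This establishes the bijection.

We now know that every $u$ of valuation $w$ has $|T(w)|$ critical points. It
remains to find one such $u$ that is general. By the definition of the ML degree,
there is a nonzero polynomial $f$ over $\CC$ such that (\ref{eq:likelihood}) has
$\MLdegree(X)$ solutions whenever $f(u)\neq0$. This statement carries over from
$\CC$ to the algebraically closed field $K$, by the Lefschetz principle. Pick
$\lambda\in(\CC^*)^{n+1}$ with $f(\lambda)\neq0$, and set $u_i=\lambda_it^{w_i}$.
Then $f(u)\neq0$, as one sees by putting $t=1$. Hence $|T(w)|=\MLdegree(X)$.
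\end{proof}

\begin{example}[$n=4$, $d=2$] \label{ex:lift}
In Example \ref{ex:five}, take $q=(0,1,3,0,1)$, so that $r=(1,1,1,8,15)$. The left
vertices $0,1,3$ get the labels $\infty,1,2$, and the right vertices $1,8,15$ get
the labels $0,3,4$. The parents are $\pi(0)=\pi(3)=\infty$, $\,\pi(1)=\pi(2)=0$ and
$\pi(4)=1$. We substitute
$(y_0,p_1,p_2,y_3,y_4)=(ta_0,\,ta_1,\,t^3a_2,\,t^8a_3,\,t^{15}a_4)$. For
$u_i=t^{w_i}$, the system (\ref{eq:scaled}) is
\begin{gather*}
a_0(1-ta_1-t^3a_2)\,=\,a_1(a_0-t^{14}a_4)\,=\,a_2(a_0+t^7a_3-t^{14}a_4)\,=\,1,\\
a_3(1-t^3a_2)\,=\,a_4(a_1+t^2a_2)\,=\,1.
\end{gather*}
At $t=0$ all $a_i$ equal $1$. The next step gives $a_0=1+t+\cdots$ and
$a_1=1-t+\cdots$.
\end{example}

The construction never leaves the field of the data. In particular, it yields real
solutions for real data, whatever the signs of the $u_i$ may be.

\begin{corollary}
Suppose that $X$ is defined over $\RR$, that all $u_i$ lie in $\RR((t^{1/m}))$, and
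that $w$ is generic. Then all critical points have their coordinates in
$\RR((t^{1/m}))$.
\end{corollary}

\begin{proof}
The $c_{ik}$ are real. Hence so are the solution of (\ref{eq:initial}) and all the
linear systems that arise in Hensel's Lemma.
\end{proof}

\section{A formula for arbitrary matroids} \label{section4}

In this section we determine which splittings occur in Lemma \ref{lem:tree}. The
matroids of a linear model satisfy $N=(M/\infty)^*$. We now let $M$ be any matroid
of rank $d+1$ on $E\cup\{\infty\}$ in which $\infty$ is not a loop, and we define
$N$ by this formula. The set $T(w)$ is defined from the two Bergman fans as in
(\ref{eq:T}). Splittings correspond to bases $B\cup\{\infty\}$ of $M$. For
$i,k\in E$ we have
\begin{equation} \label{eq:symmetry}
k\in D(i)\quad\Longleftrightarrow\quad i\in D(k),
\end{equation}
since both conditions say that $i$ and $k$ can be exchanged to give another
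splitting.

Let $w\in\RR^{n+1}$ be generic. Its coordinates are distinct, so we get a total
order $\prec$ by placing $\infty$ first and sorting $E$ by increasing $w_i$. We
call a splitting {\em admissible} if each $D(i)$ contains an element $k\prec i$. In
that case we set $h_\infty=0$, and we compute, in the order $\prec$,
\begin{equation} \label{eq:recursion}
g_i\,=\,\min\{\,h_k\,:\,k\in D(i),\ k\prec i\,\}
\qquad\text{and}\qquad h_i\,=\,w_i-g_i .
\end{equation}
Let $q^B$ be the vector with coordinates $h_i$ for $i\in B$ and $g_i$ for $i\in C$.

In the language of basis activities, admissibility says that no element of $E$ is
active. The first element $\infty$ is active for every basis. So the admissible
splittings are the bases of $M$ with internal activity $1$ and external activity
$0$. For any ordering of the ground set, the number of such bases is the
coefficient of $x^1y^0$ in the Tutte polynomial, which equals $\beta(M)$; see
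\cite{BO, Cra}.

\begin{theorem} \label{thm:formula}
For generic $w$, the map $B\mapsto q^B$ is a bijection from the admissible
splittings onto $T(w)$. In particular, $|T(w)|=\beta(M)$.
\end{theorem}

The count is the main theorem of \cite{AEP}. That paper lists the points when
$w$ is rapidly increasing, meaning that its coordinates are positive and each is
more than three times the previous one.

\begin{example} \label{ex:list}
The model in Example \ref{ex:five} has two admissible splittings. For $B=\{1,2\}$
we find $(h_0,\ldots,h_4)=(1,1,3,8,15)$ and $q^B=(0,1,3,0,1)$. For $B=\{3,4\}$ we
find $(h_0,\ldots,h_4)=(1,2,4,6,15)$ and $q^B=(0,0,0,6,15)$.

Next let $M$ be uniform, with $w_0$ the smallest coordinate of $w$. A splitting is
admissible exactly when $0\in C$. The recursion gives $g_i=0$ on $C$ and $g_i=w_0$
on $B$. Thus $q^B=\sum_{i\in B}(w_i-w_0)e_i$, in agreement with
\cite[Corollary 7.2]{LD}.
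\end{example}

The first step of the proof uses the description of Bergman fans by fundamental
circuits, which is known from work of Feichtner and Sturmfels \cite{FS} and
Rinc\'on \cite{Rin}. We include the short argument.

\begin{proof}[Proof of Theorem \ref{thm:formula}]
We first show that $q=q^B$ lies in $T(w)$. Suppose $k\in D(i)$ and $k\succ i$. Then
$g_k\leq h_i$ by (\ref{eq:symmetry}), so $h_k=w_k-g_k>w_i-h_i=g_i$. Hence $g_i$ is
the minimum of $h$ over all of $D(i)$. For $i\in C$, this says that
$q_i=\min_{k\in D(i)}q_k$. Consequently, for each $\alpha\in\RR$, the set
$\{i\in E\cup\{\infty\}:q_i\geq\alpha\}$ is the flat of $M$ spanned by its
elements in $B\cup\{\infty\}$. No circuit has exactly one element outside a flat.
Therefore the minimum of $q$ over any circuit occurs at least twice. The vector
$w-q$ equals $h$ on $C$ and $g$ on $B$, so the same reasoning places it in the
Bergman fan of $N$.

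For surjectivity, let $q\in T(w)$, and take $B,C,h,\pi$ from Lemma \ref{lem:tree}.
Let $i\in E$ and $k=\pi(i)$. If $k\neq\infty$ then $i\in D(k)$ by
(\ref{eq:symmetry}), and hence
$$ w_k\,=\,h_k+h_{\pi(k)}\,\leq\,h_k+h_i\,=\,w_i . $$
Thus $\pi(i)\prec i$ in all cases. So the splitting is admissible, and $h$
satisfies (\ref{eq:recursion}) with $g_i=h_{\pi(i)}$. This means that $q=q^B$.

For injectivity, we recover $B$ from the tree $\Gamma(q^B)$. Let $v_i$ be the left
end of edge $i$ if $i\in B$, and its right end if $i\in C$. Let $v_\infty$ be the
root. The number at $v_i$ is $h_i$. By (\ref{eq:recursion}), the other end of edge
$i$ is $v_k$ for some $k\prec i$. Iterating, we get a walk from $v_i$ to the root
that begins with edge $i$ and repeats no edge. In a tree, such a walk is a path.
Hence $B$ is the set of edges whose left end is the one farther from the root.
\end{proof}

Theorems \ref{thm:main} and \ref{thm:formula} together give
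$\MLdegree(X)=\beta(M)$. We thus recover the count of critical points due to
Varchenko \cite{Var} and Orlik and Terao \cite{OT}, which was not used above.

\end{document}
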